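\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\Ne}{{\cal N}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A fibering proof of multiplicity for critical growth anisotropic quasilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the multiplicity theorems of Marinho and Perera for local and nonlocal $(p,q)$-Laplacian systems with critical growth, in all three scaling regimes and with the same constants. We extremize the energy along each orbit of the natural scaling and apply the ordinary Ljusternik-Schnirelmann argument to the resulting function. Its minimax levels are taken over the same sets as the nonlinear eigenvalues, so pointwise inequalities suffice to compare the two. No linking, pseudo-index, or piercing property is needed, and the proof works for the genus as well as for the cohomological index. Compactness follows from one truncation, without the Br\'ezis-Lieb lemma or pointwise convergence of gradients.
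\end{abstract}

{\small \tableofcontents}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the multiplicity results of Marinho and Perera \cite{MP} for the system
\begin{equation} \label{sys}
\left\{\begin{aligned}
- \Delta_p u & = \frac{\lambda a}{a + b}\, |u|^{a-2}\, |v|^b\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\
- \Delta_q v & = \frac{\lambda b}{a + b}\, |u|^a\, |v|^{b-2}\, v + |v|^{q^\ast - 2}\, v && \text{in } \Omega\\
u = v & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega \subset \R^N$ is a bounded domain, $1 < p, q < N$, $p^\ast = Np/(N - p)$, $q^\ast = Nq/(N - q)$, $\lambda > 0$, and the exponents $a, b > 1$ satisfy
\begin{equation} \label{sub}
\frac{1}{\zeta} := 1 - \frac{a}{p^\ast} - \frac{b}{q^\ast} > 0.
\end{equation}
The hypothesis in \cite{MP}, that $a/p_0 + b/q_0 = 1$ for some $p_0 \in (1,p^\ast)$ and $q_0 \in (1,q^\ast)$, implies \eqref{sub}.

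Write $|\cdot|_p$ for the $L^p$-norm and let $W = W^{1,p}_0(\Omega) \times W^{1,q}_0(\Omega)$. For $w = (u,v) \in W$, put $\norm{w} = |\nabla u|_p + |\nabla v|_q$ and
\[
I(w) = \frac{|\nabla u|_p^p}{p} + \frac{|\nabla v|_q^q}{q}, \quad J(w) = \frac{1}{a + b} \int_\Omega |u|^a |v|^b\, dx, \quad H(w) = \frac{|u|_{p^\ast}^{p^\ast}}{p^\ast} + \frac{|v|_{q^\ast}^{q^\ast}}{q^\ast}.
\]
Solutions of \eqref{sys} are the critical points of the even $C^1$-functional $E = I - \lambda J - H$. Following \cite{MP}, set $w_t = (t^{1/p} u,t^{1/q} v)$ for $t \ge 0$. Then
\[
I(w_t) = t I(w), \qquad J(w_t) = t^\gamma J(w), \qquad \text{where } \gamma = \frac{a}{p} + \frac{b}{q}.
\]
Let $\M = \set{w \in W : I(w) = 1}$, let $\F_j$ be the class of symmetric subsets of $\M$ whose $\Z_2$-cohomological index is at least $j$, and put
\begin{equation} \label{eig}
\lambda_j = \inf_{A \in \F_j}\, \sup_{w \in A}\, \frac{1}{J(w)}, \qquad j \ge 1,
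\end{equation}
with $1/0 = \infty$. These numbers are positive and finite, and for $\gamma = 1$ they are the eigenvalues used in \cite{MP} (see Section \ref{sec:eig}). Finally, let $S_p$ be the best constant in the Sobolev inequality $S_p\, |u|_{p^\ast}^p \le |\nabla u|_p^p$ on $\R^N$, define $S_q$ likewise, and set
\[
c^\ast = \frac{1}{N}\, \min \set{S_p^{N/p},S_q^{N/q}}.
\]

For $\gamma \ge 1$, the proofs in \cite{MP} rest on a linking theorem built from Benci's pseudo-index \cite{Be} and the piercing property of the cohomological index. To apply it, the authors use the exact index of the sublevel sets of $1/J$ \cite[Theorem 10.10]{PAO} and compact subsets of the same index \cite{DL}. Compactness comes from the Br\'ezis-Lieb lemma applied to gradients, which presupposes their convergence almost everywhere. The case $\gamma < 1$ has its own minimax scheme, for a truncated functional. The recent sequel by Gloss et al.\ \cite{GMP} takes the same route, and we know of no other proof.

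We replace these tools by two observations. First, for $\gamma \ge 1$ the function $t \mapsto E(w_t)$ is strictly concave. Hence
\[
F(w) = \max_{t \ge 0}\, E(w_t)
\]
is $C^1$ on all of $\M$, even where the maximum is attained at $t = 0$. Its minimax levels are given by \eqref{eig} with $F$ in place of $1/J$, so it is enough to compare $F$ with $1/J$ pointwise. For $\gamma < 1$ a local minimum takes the place of the maximum. Second, testing the equation with the part of $u$ above a large height excludes concentration directly. From critical point theory we quote only the deformation lemma and the basic properties of an index.

Extremizing along rays is the method of Nehari and the fibering method of Pohozaev; see Dr\'abek and Pohozaev \cite{DP} and, for subcritical $(p,q)$-systems, Bozhkov and Mitidieri \cite{BM}. For the scalar problem of Br\'ezis and Nirenberg \cite{BN}, $F$ is a multiple of a power of the positive part of their quotient. The two-sided inequality by which we differentiate $F$ is taken from Szulkin and Weth \cite{SW}. The closest earlier method is that of Perera and Silva \cite{PS}, who, building on Ramos Quoirin et al.\ \cite{RSS}, fiber along a scaling and relate minimax levels to eigenvalues. They prescribe the energy and assume compact nonlinearities. Truncated test functions are classical (see, e.g., Boccardo and Murat \cite{BoM}), and truncation at slowly diverging heights is the device behind the decomposition lemma of Fonseca et al.\ \cite{FMP}. The estimate \eqref{young} below is that of \cite{MP}.

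All the theorems of \cite{MP} on elliptic systems are contained in the statements that follow. The abstract linking theorem \cite[Theorem 2.5]{MP}, which needs no monotonicity along orbits, is neither used nor reproved here.

\subsection{The case $\gamma = 1$}

Let
\[
\delta = \frac{a + b}{a^{a/p^\ast}\, b^{b/q^\ast}} \left(\frac{\zeta c^\ast}{|\Omega|}\right)^{1/\zeta}.
\]
Every eigenvalue $\lambda_j$ in $(\lambda,\lambda + \delta)$, counted with multiplicity, yields a pair of solutions.

\begin{theorem} \label{T1}
Let $\gamma = 1$ and $k, m \ge 1$. If $\lambda < \lambda_k$ and $\lambda_{k+m-1} < \lambda + \delta$, then \eqref{sys} has $m$ distinct pairs of solutions $\pm w^\lambda_j$, $j = k,\dots,k + m - 1$, with
\[
0 < E(w^\lambda_j) \le c^\ast \left(\frac{\lambda_j - \lambda}{\delta}\right)^\zeta.
\]
If $\lambda_k = \dots = \lambda_{k+m-1}$, these solutions exist for every $\lambda \in (\lambda_k - \delta,\lambda_k)$ and tend to $0$ in $W$ as $\lambda \nearrow \lambda_k$.
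\end{theorem}

\begin{remark}
The last sentence is \cite[Theorem 1.1]{MP}. Its scalar prototypes are due to Cerami et al.\ \cite{CFS} for $p = 2$ and to Perera et al.\ \cite{PSY} for general $p$.
\end{remark}

\subsection{The case $\gamma > 1$}

\begin{theorem} \label{T2}
Let $\gamma > 1$ and $m \ge 1$. For $\lambda > \lambda_m\, (c^\ast)^{1 - \gamma}$, system \eqref{sys} has $m$ distinct pairs of solutions of positive energy, and they tend to $0$ in $W$ as $\lambda \to \infty$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.4]{MP} with an explicit threshold. For one equation, see Perera \cite{Pe}.
\end{remark}

\subsection{The case $\gamma < 1$}

\begin{theorem} \label{T3}
Let $\gamma < 1$. There is $\lambda_\ast > 0$ such that, for $0 < \lambda < \lambda_\ast$, system \eqref{sys} has infinitely many solutions $w$ with $E(w) < 0$ and $I(w) \le (2 \lambda/\lambda_1)^{1/(1 - \gamma)}$. In particular, they tend to $0$ in $W$, uniformly, as $\lambda \searrow 0$.
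\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.7]{MP}. The scalar case goes back to Garc\'{\i}a Azorero and Peral Alonso \cite{GP}.
\end{remark}

\subsection{A related system}

Let $\alpha, \beta > 1$ satisfy $\kappa := \alpha/p + \beta/q < 1$, let $1/\eta = 1 - \alpha/p^\ast - \beta/q^\ast$, and set
\[
K(w) = \frac{1}{\alpha + \beta} \int_\Omega |u|^\alpha |v|^\beta\, dx, \qquad \mu^\ast = \frac{\alpha + \beta}{\alpha^{\alpha/p^\ast} \beta^{\beta/q^\ast}} \left(\frac{\eta c^\ast}{|\Omega|}\right)^{1/\eta}.
\]
Subtracting $\frac{\mu \alpha}{\alpha + \beta}\, |u|^{\alpha - 2} |v|^\beta u$ and $\frac{\mu \beta}{\alpha + \beta}\, |u|^\alpha |v|^{\beta - 2} v$ from the two right-hand sides of \eqref{sys} gives the system whose energy is
\begin{equation} \label{Emu}
E = I - \lambda J + \mu K - H.
\end{equation}

\begin{theorem} \label{T4}
Let $\gamma = 1$, $0 < \mu < \mu^\ast$, and $\lambda > \lambda_k$. Then this system has $k$ distinct pairs of solutions of positive energy, and they tend to $0$ in $W$ as $\mu \searrow 0$.
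\end{theorem}

\begin{remark}
This is \cite[Theorem 1.10]{MP}. Its scalar version is due to El Manouni and Perera \cite{EP}.
\end{remark}

\subsection{Nonlocal systems}

Let $\Omega$ have Lipschitz boundary, and let $s, r \in (0,1)$, $1 < p < N/s$, and $1 < q < N/r$. Replace $- \Delta_p$ and $- \Delta_q$ by the fractional operators $(- \Delta)_p^s$ and $(- \Delta)_q^r$, and require $u = v = 0$ outside $\Omega$. Thus $W = W^{s,p}_0(\Omega) \times W^{r,q}_0(\Omega)$, the norms $|\nabla u|_p$ and $|\nabla v|_q$ become $[u]_{s,p}$ and $[v]_{r,q}$, where
\[
[u]_{s,p}^p = \int_{\R^{2N}} \frac{|u(x) - u(y)|^p}{|x - y|^{N+sp}}\, dx\, dy,
\]
and the critical exponents become $p^\ast = Np/(N - sp)$ and $q^\ast = Nq/(N - rq)$. With $S_p$ and $S_q$ now denoting the best fractional Sobolev constants, put
\[
c^\ast = \frac{1}{N}\, \min \set{s\, S_p^{N/(sp)},r\, S_q^{N/(rq)}}.
\]

\begin{theorem} \label{T5}
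After these substitutions, Theorems \ref{T1}, \ref{T2}, \ref{T3}, and \ref{T4} remain true.
\end{theorem}

\section{An abstract multiplicity result by fibering} \label{sec:abs}

Of the cohomological index $i$ of Fadell and Rabinowitz \cite{FR}, defined on symmetric subsets of a Banach space minus the origin, we need only the following properties.
\begin{enumerate}
\item[$(i_1)$] $i(\emptyset) = 0$, and the unit sphere of an $n$-dimensional space has index $n$.
\item[$(i_2)$] $i(A) \le i(B)$ whenever $A$ admits an odd continuous map into $B$.
\item[$(i_3)$] $i(A \cup B) \le i(A) + i(B)$ for closed $A$ and $B$.
\item[$(i_4)$] A compact set has a closed symmetric neighborhood of the same index.
\end{enumerate}
By $(i_1)$ and $(i_2)$, a finite set has index at most $1$. The genus also has these four properties, so all our theorems hold equally with $\lambda_j$ defined by the genus.

We also use the standard deformation lemma.

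\begin{lemma}[see {\cite[Lemmas 2.3 and 3.1]{Wi}}] \label{def}
Let $\Phi$ be an even $C^1$-functional on a Banach space $W$, let $D \subset W$ be symmetric, and let $c \in \R$ and $\eps, \rho > 0$. Suppose that $\norm{\Phi'(w)} \ge 8 \eps/\rho$ whenever $|\Phi(w) - c| \le 2 \eps$ and $\operatorname{dist}(w,D) \le 2 \rho$. Then there is an odd continuous map $\psi : W \to W$ that moves points by at most $\rho$ and sends $D \cap \set{\Phi \le c + \eps}$ into $\set{\Phi \le c - \eps}$.
\end{lemma}

In this section $W = W_1 \times W_2$ is any product of Banach spaces on which $I(u,v) = \norm{u}_{W_1}^p/p + \norm{v}_{W_2}^q/q$ is $C^1$. We define $w_t$, $\M$, and $\F_j$ as before, and let $\pi(w) = w_{1/I(w)}$, an odd continuous projection of $W \setminus \set{0}$ onto $\M$. Let $E \in C^1(W,\R)$ be even, with $E(0) = 0$, and assume:
\begin{enumerate}
\item[(U)] There are $R \in (0,\infty]$ and $\sigma \in \set{1,-1}$ such that, for each $w \in \M$ and some $\tau(w) \in [0,R)$, the function $t \mapsto \sigma E(w_t)$ is strictly increasing on $[0,\tau(w)]$ and strictly decreasing on $[\tau(w),R)$.
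\end{enumerate}
The value $\tau(w) = 0$ is allowed. Put
\[
\widehat{w} = w_{\tau(w)}, \qquad \Ne = \set{\widehat{w} : w \in \M}, \qquad F(w) = E(\widehat{w}), \qquad c_j = \inf_{A \in \F_j}\, \sup_{w \in A}\, F(w).
\]

\begin{theorem} \label{abs}
Assume {\rm (U)}. Suppose that each $c \in \set{c_k,\dots,c_{k+m-1}}$ is finite and nonzero, and that every sequence $z_n \in \Ne$ with $E(z_n) \to c$ and $E'(z_n) \to 0$ has a convergent subsequence. Then $E$ has $m$ distinct pairs of critical points $\pm z_j \in \Ne$ with $E(z_j) = c_j$, $j = k,\dots,k + m - 1$.
\end{theorem}

\begin{proof}
{\em Step 1: $F$ is $C^1$.} The function $\tau$ is even. It is also continuous. Indeed, for small $\eps > 0$ the inequality $\sigma E(y_{\tau(w) + \eps}) < \sigma E(y_{\tau(w)})$ holds at $y = w$, hence for $y \in \M$ near $w$, and it forces $\tau(y) < \tau(w) + \eps$. If $\tau(w) > 0$, the same argument with $- \eps$ gives $\tau(y) > \tau(w) - \eps$.

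Extend $\tau$ to $W \setminus \set{0}$ by $\tau(w) = \tau(\pi(w))/I(w)$, so that $\widehat{w}$ and $F(w)$ depend only on $\pi(w)$. For $y$ near $w \ne 0$, both $\tau(w) I(y)$ and $\tau(y) I(w)$ are less than $R$. So if $\sigma = 1$,
\[
E(y_{\tau(w)}) - E(w_{\tau(w)}) \le F(y) - F(w) \le E(y_{\tau(y)}) - E(w_{\tau(y)}),
\]
and the reverse inequalities hold if $\sigma = -1$. The linear map $h \mapsto h_t$ depends continuously on $t \ge 0$ in the operator norm. By the mean value theorem, both outer expressions therefore equal $E'(\widehat{w})\, (y - w)_{\tau(w)} + o(\norm{y - w})$. Hence $F$ is $C^1$ on $W \setminus \set{0}$, with
\begin{equation} \label{der}
F'(w)\, h = E'(\widehat{w})\, h_{\tau(w)}.
\end{equation}

{\em Step 2: compactness.} Let $c$ be one of the given levels, and suppose that $I(w_n) \to 1$, $F(w_n) \to c$, and $F'(w_n) \to 0$. Since $(w_n)$ is bounded and $c \ne E(0)$, we have $\liminf \tau(w_n) > 0$. Thus $E'(\widehat{w}_n) \to 0$ by \eqref{der}. Along a subsequence, $\widehat{w}_n \to z \ne 0$, and then $w_n = \pi(\widehat{w}_n)_{I(w_n)} \to \pi(z)$. In particular,
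\[
Z = \set{w \in \M : F(w) = c,\ F'(w) = 0}
\]
is compact. Since $\tau > 0$ on $Z$, the odd map $w \mapsto \widehat{w}$ is injective there, and by \eqref{der} its values are critical points of $E$ at the level $c$.

{\em Step 3: counting.} It remains to show that $c_j = c_l = c$ with $j \le l$ implies $i(Z) \ge l - j + 1$, for then $Z$ is nonempty, and infinite if $j < l$. This is the classical Ljusternik-Schnirelmann argument. By $(i_4)$, $Z$ has an open symmetric neighborhood $U$ with $i(\overline{U}) = i(Z)$; take $U = \emptyset$ if $Z = \emptyset$. Let $D = \M \setminus U$. For small $\rho \in (0,1)$, every $w$ within distance $2 \rho$ of $D$ has $I(w) > 1/2$, and has $\norm{F'(w)} \ge \rho$ if $|F(w) - c| \le \rho$, since otherwise Step 2 would give a point of $D \cap Z$.

Apply Lemma \ref{def} with $\eps = \rho^2/8$ and $\Phi = \chi(I)\, F$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1/2,\infty)$. Writing $\M^d = \M \cap \set{F \le d}$, we get an odd continuous map $\pi \circ \psi : \M^{c + \eps} \setminus U \to \M^{c - \eps}$. The definitions of $c_l$ and $c_j$, together with $(i_2)$ and $(i_3)$, now give
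\[
l \le i(\M^{c + \eps}) \le i(\M^{c - \eps}) + i(\overline{U}) \le j - 1 + i(Z). \qedhere
\]
\end{proof}

\section{Eigenvalue problem} \label{sec:eig}

Sets on which $J$ vanishes somewhere do not affect the infimum in \eqref{eig}. So for $\gamma = 1$, \eqref{eig} agrees with the definition in \cite[Theorem 3.1]{MP} of the minimax eigenvalues of $I'(w) = \lambda J'(w)$. We use nothing about these numbers beyond their definition.

For any $\gamma$, we have $0 < \lambda_1 \le \lambda_2 \le \cdots < \infty$. Indeed, $1/\lambda_1 = \sup_\M J < \infty$, because each pair $\set{\pm w}$ has index $1$. Moreover, as $\varphi$ runs over the unit sphere of a $j$-dimensional subspace of $C_0^\infty(\Omega)$, the points $\pi(\varphi,\varphi)$ form a compact set in $\F_j$ on which $J > 0$, so $\lambda_j < \infty$. By definition,
\begin{gather}
\label{above} \text{if } \ell > \lambda_j, \text{ then } J \ge 1/\ell \text{ on some } A \in \F_j;\\
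\label{below} \text{if } 0 < \ell < \lambda_j, \text{ then every } A \in \F_j \text{ contains a point where } J < 1/\ell.
\end{gather}

\section{Local Palais-Smale condition}

In this section $E$ is given by \eqref{Emu} with $\mu \ge 0$, so that $\mu = 0$ corresponds to \eqref{sys}. Put
\[
P(w) = \frac{1}{N} \left(|u|_{p^\ast}^{p^\ast} + |v|_{q^\ast}^{q^\ast}\right).
\]

\begin{lemma} \label{PS}
A bounded sequence $w_n = (u_n,v_n)$ in $W$ with $E'(w_n) \to 0$ and $\limsup P(w_n) < c^\ast$ has a convergent subsequence.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $u_n$. We may assume that $u_n \to u$ weakly in $W^{1,p}_0(\Omega)$ and strongly in $L^1(\Omega)$. For any bounded sequence $(\varphi_n)$ in $W^{1,p}_0(\Omega)$,
\begin{equation} \label{test}
\langle - \Delta_p u_n,\varphi_n \rangle = \int_\Omega |u_n|^{p^\ast - 2}\, u_n \varphi_n\, dx + \int_\Omega f_n \varphi_n\, dx + o(1),
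\end{equation}
where $f_n$ collects the coupling terms of the first equation. Since $1/\zeta > 0$ and $1/\eta > 0$, H\"older's inequality gives $C, \nu > 0$ such that
\begin{equation} \label{coup}
\int_\Omega |f_n \varphi_n|\, dx \le C\, |\varphi_n|_{p^\ast}\, \big|\!\set{\varphi_n \ne 0}\!\big|^\nu.
\end{equation}

Choose $h_n \to \infty$ so slowly that $h_n^{p^\ast - 1}\, |u_n - u|_1 \to 0$, and let $T_n \xi = \max \set{- h_n,\min \set{\xi,h_n}}$. We have $T_n u \to u$ in $L^{p^\ast}$ and $|T_n u_n - T_n u|_{p^\ast}^{p^\ast} \le (2 h_n)^{p^\ast - 1}\, |u_n - u|_1$, so
\begin{equation} \label{trunc}
T_n u_n \to u \quad \text{in } L^{p^\ast}(\Omega).
\end{equation}
Take $\varphi_n = u_n - T_n u_n$. It vanishes outside $D_n = \set{|u_n| > h_n}$, and $|D_n| \to 0$. By \eqref{trunc}, the $L^{p^\ast}(D_n)$-norm of $u_n - \varphi_n$ tends to $0$. Since $\nabla \varphi_n = 1_{D_n} \nabla u_n$, \eqref{test} and \eqref{coup} give
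\begin{equation} \label{key}
S_p\, |\varphi_n|_{p^\ast}^p \le |\nabla \varphi_n|_p^p \le \langle - \Delta_p u_n,\varphi_n \rangle \le \int_{D_n} |u_n|^{p^\ast} dx + o(1) = |\varphi_n|_{p^\ast}^{p^\ast} + o(1).
\end{equation}
But $|\varphi_n| \le |u_n|$ and $\limsup |u_n|_{p^\ast}^{p^\ast} < S_p^{N/p}$, so $\limsup |\varphi_n|_{p^\ast}^{p^\ast - p} < S_p$. Thus \eqref{key} forces $|\varphi_n|_{p^\ast} \to 0$, and $u_n \to u$ in $L^{p^\ast}(\Omega)$ by \eqref{trunc}.

Now \eqref{test} and \eqref{coup}, with $u_n - u$ as test function, give $\langle - \Delta_p u_n,u_n - u \rangle \to 0$. By convexity, $\limsup |\nabla u_n|_p \le |\nabla u|_p$, so $u_n \to u$ in the uniformly convex space $W^{1,p}_0(\Omega)$.
\end{proof}

For $\gamma \ge 1$, this reduces the problem to locating the levels $c_j$.

\begin{proposition} \label{red}
Let $\gamma \ge 1$. Then {\rm (U)} holds and $F(w) = \max_{t \ge 0} E(w_t)$. If $c_k > 0$ and $c_{k+m-1} < c^\ast$, then $E$ has $m$ distinct pairs of critical points $\pm z_j \in \Ne$ with $E(z_j) = c_j$, $j = k,\dots,k + m - 1$. Moreover, every $z \in \Ne$ satisfies
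\begin{equation} \label{size}
I(z) \le C E(z) + \lambda J(z), \qquad J(z) \le C E(z)^{1 - 1/\zeta}, \qquad (\gamma - 1)\, \lambda J(z) \le E(z),
\end{equation}
with $C$ independent of $\lambda$ and $\mu$.
\end{proposition}

\begin{proof}
For $w \in \M$,
\begin{equation} \label{fiber}
E(w_t) = t - \lambda t^\gamma J(w) + \mu t^\kappa K(w) - \frac{t^{p^\ast/p}}{p^\ast}\, |u|_{p^\ast}^{p^\ast} - \frac{t^{q^\ast/q}}{q^\ast}\, |v|_{q^\ast}^{q^\ast}.
\end{equation}
Every term is concave in $t$. Since $w \ne 0$, the sum is strictly concave and tends to $- \infty$. So (U) holds with $R = \infty$ and $\sigma = 1$. For $z \in \Ne$, the derivative of $E(z_t)$ at $t = 1$ is zero, and subtracting it from $E(z)$ gives
\begin{equation} \label{id}
E(z) = P(z) + (\gamma - 1)\, \lambda J(z) + (1 - \kappa)\, \mu K(z).
\end{equation}
All three terms are nonnegative. This implies \eqref{size}, because $I \le E + \lambda J + H$, $H \le CP$, and, by H\"older's inequality, $J \le C P^{1 - 1/\zeta}$. In particular, a sequence in $\Ne$ along which $E \to c < c^\ast$ is bounded and has $\limsup P < c^\ast$. Lemma \ref{PS} and Theorem \ref{abs} complete the proof.
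\end{proof}

\section{Proofs}

We take $\mu = 0$ except for Theorem \ref{T4}. Since $\M$ is bounded,
\begin{equation} \label{small}
H(w_t) = o(t) \quad \text{as } t \to 0, \text{ uniformly in } w \in \M.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Fix $\ell \in (\lambda,\lambda_k)$. By \eqref{below}, every $A \in \F_k$ contains a point $w$ at which
\[
F(w) \ge E(w_t) \ge (1 - \lambda/\ell)\, t - H(w_t) \quad \text{for all } t \ge 0.
\]
So $c_k > 0$ by \eqref{small}.

For the upper bound, let $\theta > 0$ and $\Theta = \theta\, a^{a/p^\ast} b^{b/q^\ast}/(a + b)$. The inequality between the geometric and arithmetic means, with weights $a/p^\ast$, $b/q^\ast$, and $1/\zeta$, gives
\[
\frac{\theta\, |u|^a |v|^b}{a + b} = \left(\frac{|u|^{p^\ast}}{a}\right)^{a/p^\ast} \left(\frac{|v|^{q^\ast}}{b}\right)^{b/q^\ast} \Theta \le \frac{|u|^{p^\ast}}{p^\ast} + \frac{|v|^{q^\ast}}{q^\ast} + \frac{\Theta^\zeta}{\zeta}.
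\]
Integrating over $\Omega$, we get
\begin{equation} \label{young}
\theta J - H \le c^\ast\, (\theta/\delta)^\zeta \quad \text{on } W.
\end{equation}
Now let $k \le j \le k + m - 1$ and $\ell > \lambda_j$, and take $A \in \F_j$ as in \eqref{above}. For $w \in A$ and $t \ge 0$ we have $I(w_t) \le \ell J(w_t)$, so
\[
E(w_t) \le (\ell - \lambda)\, J(w_t) - H(w_t) \le c^\ast \left(\frac{\ell - \lambda}{\delta}\right)^\zeta.
\]
Letting $\ell \searrow \lambda_j$ gives $c_j \le c^\ast\, ((\lambda_j - \lambda)/\delta)^\zeta < c^\ast$. Proposition \ref{red} provides the solutions. If $\lambda_j = \lambda_k$, then $c_j \to 0$ as $\lambda \nearrow \lambda_k$, and the solutions tend to $0$ by the first two inequalities in \eqref{size}. \qed

\subsection{Proof of Theorem \ref{T2}}

Since $\gamma > 1$, we have $E(w_t) = t + o(t)$ as $t \to 0$, uniformly on $\M$. So $c_1 > 0$. For $\ell > \lambda_m$, \eqref{above} gives
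\[
c_m \le \max_{t \ge 0}\, (t - \lambda t^\gamma/\ell) \le (\ell/\lambda)^{1/(\gamma - 1)}.
\]
Hence $c_m \le (\lambda_m/\lambda)^{1/(\gamma - 1)} < c^\ast$, and Proposition \ref{red} provides $m$ pairs of solutions. By the first and third inequalities in \eqref{size}, they satisfy $I \le (C + 1/(\gamma - 1))\, c_m$, which tends to $0$ as $\lambda \to \infty$. \qed

\subsection{Proof of Theorem \ref{T3}}

For $w \in \M$ and $t > 0$, formula \eqref{fiber} gives $\frac{d}{dt} E(w_t) = t^{\gamma - 1}\, (g_w(t) - \lambda \gamma J(w))$, where
\[
g_w(t) = t^{1 - \gamma} - \frac{t^{p^\ast/p - \gamma}}{p}\, |u|_{p^\ast}^{p^\ast} - \frac{t^{q^\ast/q - \gamma}}{q}\, |v|_{q^\ast}^{q^\ast}.
\]
Since $\M$ is bounded, we can fix $R > 0$, independent of $\lambda$, so small that $g_w'(t) \ge (1 - \gamma)\, t^{- \gamma}/2$ on $(0,R]$ for all $w \in \M$, and that $P \le c^\ast/2$ on $\set{I \le R}$. On $[0,R]$, the function $g_w$ then increases strictly from $0$ and satisfies $g_w(t) \ge t^{1 - \gamma}/2$.

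Let $\lambda < \lambda_\ast := \lambda_1 R^{1 - \gamma}/2$. Since $0 \le \lambda \gamma J(w) \le \lambda/\lambda_1$, the equation $g_w(t) = \lambda \gamma J(w)$ has exactly one root $\tau(w)$ in $[0,R]$, and
\[
\tau(w) \le (2 \lambda/\lambda_1)^{1/(1 - \gamma)} < R.
\]
So (U) holds with $\sigma = -1$, $F(w) = \min_{0 \le t < R} E(w_t)$, and $I \le (2 \lambda/\lambda_1)^{1/(1 - \gamma)}$ on $\Ne$. The function $F$ is bounded, and for $\ell > \lambda_j$, \eqref{above} gives
\[
c_j \le \inf_{0 \le t < R}\, (t - \lambda t^\gamma/\ell) < 0.
\]
Lemma \ref{PS} applies to sequences in $\Ne$ by the choice of $R$. So Theorem \ref{abs} gives $m$ pairs of solutions of negative energy in $\Ne$ for every $m$. \qed

\subsection{Proof of Theorem \ref{T4}}

By \eqref{above}, $\lambda J \ge 1$ on some $A \in \F_k$. For $w \in A$, inequality \eqref{young} with $(\alpha,\beta)$ in place of $(a,b)$ gives
\[
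E(w_t) \le \mu K(w_t) - H(w_t) \le c^\ast\, (\mu/\mu^\ast)^\eta.
\]
So $c_k \le c^\ast\, (\mu/\mu^\ast)^\eta < c^\ast$.

For $\eps > 0$, the set of $(x,y) \in \R^2$ with $|x|^a |y|^b \ge \eps\, (1 + |x|^{p^\ast} + |y|^{q^\ast})$ is compact by \eqref{sub}, and it misses the axes. Hence
\[
|x|^a |y|^b \le \eps\, (1 + |x|^{p^\ast} + |y|^{q^\ast}) + C_\eps\, |x|^\alpha |y|^\beta \quad \text{on } \R^2.
\]
Taking $\eps$ small and integrating, we get $\lambda J \le 1/2 + C' K$ on $\M$ for some $C' > 0$. Thus
\[
E(w_t) \ge t/2 + (\mu t^\kappa - C' t)\, K(w) - H(w_t) \quad \text{for } w \in \M.
\]
Since $\kappa < 1$, this and \eqref{small} give $c_1 > 0$. Proposition \ref{red} provides $k$ pairs of solutions. As $\mu \searrow 0$ we have $c_k \to 0$, so they tend to $0$ by \eqref{size}. \qed

\subsection{Proof of Theorem \ref{T5}}

The space $W^{s,p}_0(\Omega)$ is isometric to a closed subspace of $L^p(\R^{2N})$, so it is uniformly convex and $[\,\cdot\,]_{s,p}^p$ is $C^1$. It contains $C_0^\infty(\Omega)$, and it embeds continuously in $L^{p^\ast}(\Omega)$ and compactly in $L^1(\Omega)$ (see \cite{DPV}). The same holds for $W^{r,q}_0(\Omega)$. Only two points in the preceding arguments change.

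First, $1/p - 1/p^\ast = s/N$ and $1/q - 1/q^\ast = r/N$, so \eqref{id} holds with
\[
P(w) = \frac{1}{N} \left(s\, |u|_{p^\ast}^{p^\ast} + r\, |v|_{q^\ast}^{q^\ast}\right).
\]
With the new $c^\ast$, the hypothesis $\limsup P(w_n) < c^\ast$ gives $\limsup |u_n|_{p^\ast}^{p^\ast} < S_p^{N/(sp)}$. This is again the bound $\limsup |u_n|_{p^\ast}^{p^\ast - p} < S_p$ used in Lemma \ref{PS}.

Second, we must justify the second inequality in \eqref{key}. The map $\xi \mapsto \xi - T_n \xi$ is nondecreasing, is $1$-Lipschitz, and fixes $0$. So $\varphi_n$ vanishes outside $\Omega$, and $\varphi_n(x) - \varphi_n(y) = \vartheta\, (u_n(x) - u_n(y))$ with $\vartheta = \vartheta_n(x,y) \in [0,1]$. Hence $(\varphi_n)$ is bounded in $W^{s,p}_0(\Omega)$, and since $\vartheta^p \le \vartheta$,
\[
[\varphi_n]_{s,p}^p \le \int_{\R^{2N}} \vartheta\, \frac{|u_n(x) - u_n(y)|^p}{|x - y|^{N+sp}}\, dx\, dy = \langle (- \Delta)_p^s\, u_n,\varphi_n \rangle.
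\]
All other steps apply as written. \qed

\end{document}
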